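\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\MT}{\mathsf{MT}}
\newcommand{\Th}{\mathsf{Th}}
\newcommand{\Cob}{\mathbf{Cob}}
\newcommand{\D}{\mathbf{D}}
\DeclareMathOperator{\hofib}{hofib}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator*{\hocolim}{hocolim}

\title[Cobordism categories with singularities]{A short proof of
Perlmutter's theorem on the cobordism category of manifolds\\
with Baas--Sullivan singularities}
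\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Perlmutter showed that the classifying space of the cobordism category of
manifolds with Baas--Sullivan singularities of type $P$ is the infinite loop
space of a cofibre of Madsen--Tillmann spectra. We prove this from first
principles. The essential step is an explicit deformation, which winds a
half-plane around an annulus and then runs through a path of manifolds, one
small step per turn. This deformation both accounts for the singularities and
deloops the spaces of manifolds, so the theorem of Galatius, Madsen, Tillmann
and Weiss is reproved rather than used.
\end{abstract}

\maketitle

\section{Introduction and Statement of Main Results}

Let $P\subset\R^{\ell}$ be a closed smooth submanifold of dimension $p$.
A \emph{$P$-manifold} \cite{Ba} is a manifold $W$ whose boundary consists of
two faces, an ordinary boundary $\partial_0W$ and a singular face
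$\partial_1W=\beta_1W\times P$. Perlmutter \cite{Pe} introduced a topological
category $\Cob^P_{d+1}$ of embedded closed $d$-dimensional $P$-manifolds and
cobordisms between them. As in \cite{Pe}, manifolds are unoriented. The
manifolds with no singular face form the category $\Cob_{d+1}$, for which
Galatius, Madsen, Tillmann and Weiss \cite{GMTW} proved
\begin{equation}\label{eq:GMTW}
B\Cob_{d+1}\simeq\Omega^{\infty-1}\MT(d+1).
\end{equation}
In the singular case, $\MT(d+1)$ is replaced by the cofibre $\MT_P(d+1)$ of
\begin{equation}\label{eq:composite}
\Sigma^{-1}\MT(d-p)\xrightarrow{\ \Sigma^{-1}\tau_P\ }\Sigma^{-1}\MT(d)
\xrightarrow{\ \hat{j}_d\ }\MT(d+1).
\end{equation}
Here $\tau_P$ multiplies by the Pontryagin--Thom map of $P$, and $\hat j_d$
multiplies by a line. We give a new proof of the main theorem of \cite{Pe}.

\begin{theorem}[Main Theorem]\label{thm:main}
The spaces $B\Cob^P_{d+1}$ and $\Omega^{\infty-1}\MT_P(d+1)$ are weakly
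homotopy equivalent.
\end{theorem}

The proof identifies the classifying space in each finite ambient dimension;
see \eqref{eq:unstable}. It also yields \eqref{eq:GMTW} and Perlmutter's
Bockstein sequence.

\begin{theorem}\label{thm:fibre}
The inclusion and the functor $\beta_1$ induce a homotopy fibre sequence
\[
B\Cob_{d+1}\longrightarrow B\Cob^P_{d+1}\longrightarrow B\Cob_{d-p}.
\]
\end{theorem}

Here is the idea. Attach an infinite cylinder to the singular face. Then
$B\Cob^P_{d+1}$ is modelled by a space of ordinary manifolds lying properly
over a plane with coordinates $(t,y)$. They satisfy two conditions: on the
left, $y\leq-1$, they have the form $\beta\times\R\times P$, and on the right,
$y\geq1$, they are empty. We show that one may just as well give a
\emph{path} from a manifold satisfying the first condition to a manifold
satisfying the second. To turn such a path into a single manifold, pull it
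back along a map that winds the right half-plane around an annulus. The
manifolds become periodic in $y$. We can now advance a little along the path
in each period, and there are as many periods as we need. This is Theorem
\ref{thm:wind}. It exhibits our space as a homotopy fibre, and its special
case $\beta=\emptyset$ computes the other two terms of the fibre sequence.

\subsection{Earlier Work}
The proof in \cite{Pe} follows \cite{GMTW}. It uses sheaves on the category of
manifolds, a version of Phillips' submersion theorem for $P$-manifolds, a
destabilization theorem for $P$-vector bundles, and a monoid structure to deal
with base points. The shortest alternative we know of is due to Steimle
\cite{St}. He proves that suitable cartesian and cocartesian fibrations of
weakly unital topological categories give homotopy pull-back squares of
classifying spaces. He deduces Genauer's fibre sequence \cite{Ge}, and points
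out that the method gives a short route to Theorem \ref{thm:main}. His
principle compares classifying spaces without computing them, so
\eqref{eq:GMTW} has to be supplied as well. The proofs of \eqref{eq:GMTW} rest
on Phillips' theorem \cite{GMTW}, on Gromov's $h$-principle \cite{Ga,RW}, or on
delooping theorems for categories and monoids \cite{Ga,GRW}.

Here the elementary Theorem \ref{thm:wind} does the work of both the fibration
theorem and the $h$-principle. Beyond textbook differential topology and
homotopy theory, we quote only the fact that realization of semi-simplicial
spaces preserves weak equivalences.

The surrounding framework is borrowed. Scanning goes back to Segal \cite{Se}.
The spaces of manifolds, the magnification argument of Lemma \ref{lem:zoom},
and the use of regular values in Section \ref{sec:class} come from
\cite{GMTW,Ga,GRW}; we prove the versions we need. Lemma \ref{lem:splice} is
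an easy case of the microflexibility proved in \cite[\S5]{RW}, and Theorem
\ref{thm:wind} is a flexibility statement in the spirit of \cite{Gr}.
Lengthening a domain to make room for a slow deformation is familiar from
Thurston's corrugations and from holonomic approximation \cite{EM}. Gaining
periodicity by pulling back along an immersion is familiar from Kirby's torus
trick \cite{Ki}. Our contribution is the proof of Theorem \ref{thm:wind},
which we have not found in the literature, and its use for both parts of the
problem.

\subsection{Outline of Paper}
Sections \ref{sec:spaces}--\ref{sec:thom} describe the spaces of manifolds, the
category and the spectrum. Section \ref{sec:main} contains the winding
argument, and computes the homotopy type of a space $\D_n$ of long
$P$-manifolds. Section \ref{sec:class} compares $\D_n$ with the classifying
space and finishes the proofs of Theorems \ref{thm:main} and \ref{thm:fibre}.
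A lemma on tubular neighbourhoods is postponed to Section \ref{sec:splice}.

\section{Spaces of Manifolds}\label{sec:spaces}

For an open set $U\subset\R^N$, let $\Psi_q(U)$ be the set of smooth
$q$-dimensional submanifolds without boundary that are closed subsets of $U$.
Its base point is $\emptyset$, which is its only point if $q<0$. We use the
Hausdorff topology of \cite[\S2.1]{GRW}. A basic neighbourhood of $W$ consists
of the manifolds that agree, near a given compact set, with the graph
$\{w+\nu(w)\}$ of a normal field $\nu$ on $W$ that is small in a given $C^r$
norm. In particular, a family that eventually misses each compact set
converges to $\emptyset$.

Spaces of smooth maps carry the weak $C^\infty$ topology. By the implicit
function theorem, a family $W_\xi$ is continuous if and only if, locally in
$\xi$ and in $U$, it is either empty or the regular zero set of a smooth map
depending continuously on $\xi$. So continuity is preserved by gluing over an
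open cover of $U$, by products, and by transverse preimages under continuous
families of smooth maps. We use these facts without comment.

\begin{defn}
Put $I=(-1,1)$. Let $\Psi_q(k,n)\subset\Psi_q(\R^{k+n})$ be the subspace of
manifolds contained in $\R^k\times I^n$. Such a manifold $W$ is proper over
the \emph{base} $\R^k$. If $f\colon\R^k\to\R^k$ is transverse to $W\to\R^k$,
for instance if $f$ is a local diffeomorphism, we put
\[
f^*W=(f\times\mathrm{id})^{-1}(W)\in\Psi_q(k,n).
\]
\end{defn}

For a based map $f\colon A\to B$, the space $\hofib(f)$ consists of a point
$a\in A$ together with a path $[-\infty,\infty]\to B$ from $f(a)$ to the base
point. We write $S^n=\R^n\cup\{\infty\}$. We also fix a smooth function
$\theta\colon\R\to[0,1]$ that is $0$ on $(-\infty,\frac13]$, is $1$ on
$[\frac23,\infty)$, and has positive derivative in between.

\begin{remark}\label{rem:compress}
An inclusion $A\subset Y$ is a weak equivalence if, for each compact
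$K\subset Y$, the inclusion $K\to Y$ is homotopic to a map into $A$ through
maps sending $K\cap A$ into $A$. Indeed, every map $(D^i,S^{i-1})\to(Y,A)$ is
then homotopic, as a map of pairs, to a map into $A$.
\end{remark}

\section{The Cobordism Category of $P$-Manifolds}\label{sec:cat}

We take $P\neq\emptyset$, so that $\partial_1W$ determines $\beta_1W$. For
empty $P$ the category is $\Cob_{d+1}$, which is treated in Section
\ref{sec:bock}. We use coordinates
\[
(t,y,z,x)\in\R\times\R\times\R^\ell\times\R^n.
\]
If $\beta$ lies in $(t,x)$-space and $P'$ in $z$-space, then
$\beta\times\R\times P'$ denotes the set of points with $(t,x)\in\beta$ and
$z\in P'$. Other products are read in the same way.

\subsection{The Category}
We recall the definition from \cite[\S\S3--4]{Pe}, with the ambient dimension
indexed differently. A non-identity morphism of $\Cob^P_{d+1,n}$ consists of
real numbers $a_0<a_1$ and a compact $(d+1)$-dimensional submanifold with
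corners
\[
W\subset[a_0,a_1]\times[0,\infty)\times\R^\ell\times\R^n.
\]
Its boundary is its intersection with the walls $t=a_0$, $t=a_1$ and $y=0$.
It is a product with an interval near each wall, and it meets the last wall in
$\beta_1W\times P$ for a submanifold $\beta_1W$ of $(t,x)$-space. Objects are
the analogous $d$-dimensional manifolds in a single level $t=a_0$.
Composition is union, and the identities are adjoined as a separate summand.

After rescaling $[a_0,a_1]$ to $[0,1]$, the manifolds of a given type $W$ are
topologized as the orbit space $\mathcal E_{P,n}(W)/\Diff_P(W)$. The embeddings
and diffeomorphisms here have the $C^\infty$ topology. They respect the collars
near each face, and on $\beta_1W\times P$ they are the product of a map on
$\beta_1W$ with the identity of $P$. Objects are topologized likewise, and the
levels $a_i$ have their usual topology. Finally, $\Cob^P_{d+1}$ is the colimit
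over $n$.

From now on we identify $[0,\infty)$ with $[-1,1)$, by a diffeomorphism that is
a translation near $0$. We identify each factor $\R$ of $\R^\ell\times\R^n$ with
$I$ by $\tanh$. This replaces $P$ by an isotopic submanifold of $I^\ell$, and
does not change the homotopy class of its Pontryagin--Thom map.

\subsection{Long $P$-Manifolds}
\begin{defn}
Let $\D_n\subset\Psi_{d+1}(2,\ell+n)$ be the subspace of manifolds that miss
$\{y\geq1\}$ and agree on a neighbourhood of $\{y\leq-1\}$ with
$\beta\times\R\times P$, for some $\beta\in\Psi_{d-p}(1,n)$.
\end{defn}

Let $N_j$ be the space of strings of $j$ composable non-identity morphisms of
$\Cob^P_{d+1,n}$, and $N_0$ the space of objects. Given a string with levels
$a=(a_0<\dots<a_j)$, take the union of its manifolds and extend it by
cylinders over $t\leq a_0$, $t\geq a_j$ and $y\leq-1$. This gives a bijection
from $N_j$ to the subspace $C_j\subset\D_n\times\R^{j+1}$ of pairs $(W,a)$ for
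which $W$ is a product in the $t$-direction near each $a_i$ and outside
$[a_0,a_j]$.

\begin{lemma}\label{lem:nerve}
The bijection $N_j\to C_j$ is a homeomorphism.
\end{lemma}

\begin{proof}
Let $j\leq1$, and normalize the levels. An embedding extends over the attached
cylinders by the product formula, and the image depends continuously on the
embedding. Conversely, if $W'$ is close to $W$ in $C_j$, then it is the graph
of a unique small normal field $\nu$ on $W$, which depends continuously on
$W'$. Near each wall both manifolds are products, so by uniqueness $\nu$ is
parallel to the wall and independent of the coordinate normal to it. For the
same reason, $\nu$ has the form $(\nu_\beta,0)$ on $\beta_1W\times P$, for a
normal field $\nu_\beta$ on $\beta_1W$. Thus $w\mapsto w+\nu(w)$ is an element
of $\mathcal E_{P,n}(W)$ that represents $W'$, and the inverse is continuous.

For $j>1$, adjacent pieces match to infinite order along the walls. So their
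union converges smoothly if and only if each piece does.
\end{proof}

\section{A Cofibre of Thom Spectra}\label{sec:thom}

\subsection{The Spectrum $\MT_P(d+1)$}
The $N$-th space $\MT(q)_N=\Th(U^\perp_{q,N-q})$ is the one-point
compactification of the space of pairs $(V,v)$, where $V\subset\R^N$ is a
linear $q$-plane and $v\perp V$. Sending $(V,v)$ to $V-v$ identifies it with
the subspace of $\Psi_q(\R^N)$ consisting of the affine planes and
$\emptyset$. The structure maps are the restrictions of
\begin{equation}\label{eq:structure}
\Psi_q(\R^N)\longrightarrow\Omega\Psi_q(\R^{N+1}),\qquad
W\longmapsto\big(u\mapsto W\times\{-u\}\big).
\end{equation}
Let $c_P\colon S^\ell\to\MT(p)_\ell$ be the Pontryagin--Thom map of $P$. In
terms of affine planes, the maps of \eqref{eq:composite} are
$\tau_P(A\wedge z)=A\times c_P(z)$ and $\hat j_d(A)=\R\times A$. Hence the
double suspension of \eqref{eq:composite} is represented by the maps
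\[
F_n\colon\MT(d-p)_{1+n}\longrightarrow\Omega^\ell\MT(d+1)_{2+\ell+n},\qquad
F_n(A)(z)=A\times\R\times c_P(z).
\]
They commute with the structure maps, since the coordinates $x$ come last.
(Another ordering changes the map of spectra by at most a sign, which does not
affect its cofibre.) The fibre of a map of spectra is the desuspension of its
cofibre, so the spaces $\hofib(F_n)$ form a model for $\Sigma\MT_P(d+1)$. Thus
\begin{equation}\label{eq:target}
\Omega^{\infty-1}\MT_P(d+1)\simeq\hocolim_n\Omega^n\hofib(F_n).
\end{equation}

\subsection{Comparison with Spaces of Manifolds}
\begin{lemma}\label{lem:zoom}
The inclusion $\MT(q)_N\subset\Psi_q(\R^N)$ is a weak equivalence. Moreover,
$c_P$ and $z\mapsto P-z$ are homotopic as based maps
$S^\ell\to\Psi_p(\R^\ell)$.
\end{lemma}

\begin{proof}
Let $K\subset\Psi_q(\R^N)$ be compact. There is an $\varepsilon>0$ such that
each $W\in K$ with $\dist(0,W)<2\varepsilon$ has a unique point $v$ nearest to
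$0$, depending continuously on $W$. Indeed, the tubular neighbourhood theorem
gives such an $\varepsilon$ locally on $K$. For $0<s\leq1$ put
\[
\rho=\max\{0,\,1-\dist(0,W)^2/\varepsilon^2\},\qquad
\mu=\frac1{\rho+(1-\rho)s},\qquad
W_s=s^{-1}(W-v)+\mu v.
\]
When $\rho=0$ this reads $W_s=s^{-1}W$, which we also take as the definition
when $\dist(0,W)\geq2\varepsilon$. Set $W_0=T_vW+v/\rho$ if $\rho>0$, and
$W_0=\emptyset$ otherwise.

The family is continuous at $s=0$. Where $\rho>0$, this is Taylor's formula.
Near a point where $\rho=s=0$, the factor $\mu$ tends to infinity, and
$\dist(0,W_s)\geq\mu\dist(0,W)$ because
\[
|s^{-1}(w-v)+\mu v|\geq s^{-1}|w|-(s^{-1}-\mu)|v|\geq\mu|v|
\qquad(w\in W).
\]
We have $W_1=W$. The homotopy fixes $\emptyset$ and keeps affine planes
affine or empty, so Remark \ref{rem:compress} proves the first claim.

Apply the homotopy to the compact family $z\mapsto P-z$. If $z$ is within
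$\varepsilon$ of $P$, with nearest point $\pi(z)$, the result is
$T_{\pi(z)}P-(z-\pi(z))/\rho$. Otherwise it is $\emptyset$. This is the
Pontryagin--Thom map for the tubular neighbourhood of radius $\varepsilon$.
\end{proof}

\section{The Main Theorem}\label{sec:main}

The goal of this section is the following result.

\begin{theorem}\label{thm:long}
There is a zig-zag of weak equivalences $\D_n\simeq\Omega^n\hofib(F_n)$,
compatible with the passage from $n$ to $n+1$.
\end{theorem}

\subsection{The Winding Argument}
Fix $k\geq1$ and put $\Psi=\Psi_q(k+1,n)$. Write points of the base as
$(b,y)\in\R^k\times\R$. Let $t$ be the first coordinate of $b$, and $e$ the
unit vector in the $y$-direction. We need to know that two nearby manifolds
can be spliced across the box $Q=I^k\times(0,1)\times\R^n$. One simply cuts off
the normal field that carries the first to the second; the details are in
Section \ref{sec:splice}.

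\begin{lemma}\label{lem:splice}
Let $\mathcal K\subset\Psi$ be compact. There are a neighbourhood $\mathcal N$
of the diagonal in $\mathcal K\times\mathcal K$ and a continuous map
$\mathcal N\to\Psi_q(Q)$, written $(A,A')\mapsto A\#A'$, such that:
\begin{enumerate}
\item[i.] $A\#A'\subset I^k\times(0,1)\times I^n$;
\item[ii.] inside $Q$, the manifold $A\#A'$ agrees with $A$ where
$y<\frac14$, and with $A'$ where $y>\frac34$;
\item[iii.] $A\#A=A\cap Q$.
\end{enumerate}
\end{lemma}

Let $G\subset\Psi_{q-1}(k,n)$ be a subspace that contains $\emptyset$ and is
preserved by pull-back along local diffeomorphisms of $\R^k$. Taking the
product with the $y$-axis embeds $G$ in $\Psi$. Define
\begin{align*}
L&=\{W\in\Psi\mid W\text{ agrees near }\{y\leq-1\}\text{ with }M\times\R
\text{ for some }M\in G\},\\
Z&=\{W\in\Psi\mid W\cap\{y\geq1\}=\emptyset\},\\
H&=\{\gamma\colon[0,1]\to\Psi\mid\gamma(0)\in L,\ \gamma(1)\in Z\}.
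\end{align*}

\begin{theorem}\label{thm:wind}
The inclusion $L\cap Z\to H$ of the constant paths is a weak equivalence.
\end{theorem}

\begin{proof}
Call a local diffeomorphism $f$ of $\R^k\times\R$ \emph{admissible} if it has
the form $f_0\times\mathrm{id}$ on $\{y<0\}$ and maps $\{y\geq1\}$ into itself.
Then $f^*$ preserves $L$ and $Z$, so it acts on the pair $(H,L\cap Z)$.
Composites of admissible maps are admissible.

\emph{Step 1: winding.} Choose an immersed curve $\alpha$ in the
$(t,y)$-plane that comes in along the $y$-axis and then goes round a circle
for ever:
\[
\alpha(y)=(0,y)\ \ (y\leq2),\qquad
\alpha(y+1)=\alpha(y)\ \ (y\geq3),\qquad
\alpha([2,\infty))\subset\{y>1\}.
\]
Let $\eta$ be its unit normal field, equal to $(1,0)$ for $y\leq2$. Define
\[
\omega(t,y)=\alpha(y)+\delta\tanh(t)\,\eta(y),
\]
and let $\omega$ fix the other coordinates of $b$. By periodicity, $\omega$ is
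an admissible local diffeomorphism when $\delta>0$ is small.

It is joined to the identity by a path of admissible maps. First slide the
circle off to infinity, through the maps
\[
(b,y)\longmapsto\omega(b,y-a)+ae,\qquad 0\leq a<\infty.
\]
These preserve the coordinate $y$ where $y\leq a+2$, and send the remaining
points into $\{y\geq a+1\}$. On each compact set they are eventually equal to
the map that replaces $t$ by $\delta\tanh t$. Join that map to the identity by
a straight line.

\emph{Step 2: splicing.} Let $K\subset H$ be compact. For $\gamma\in K$ and
$u\in[0,1]$, the manifold $\omega^*\gamma(u)$ has period $1$ in $y$ over
$\{y\geq3\}$. Apply Lemma \ref{lem:splice} to the compact set of all translates
$A_\gamma(u)=\omega^*\gamma(u)-3e$. By compactness there is an integer
$J\geq1$ such that $(A_\gamma(u),A_\gamma(u'))\in\mathcal N$ whenever
$\gamma\in K$ and $|u-u'|\leq1/J$.

Given $u_0,\dots,u_J\in[0,1]$ with $|u_{j+1}-u_j|\leq1/J$, define a manifold
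$\gamma[u_0,\dots,u_J]$ over $I^k\times\R$ to be
\[
\begin{array}{ll}
\omega^*\gamma(u_0)&\text{where }y<3,\\[2pt]
\omega^*\gamma(u_j)&\text{where }|y-3-j|<\frac14\quad(0\leq j\leq J),\\[2pt]
\big(A_\gamma(u_j)\#A_\gamma(u_{j+1})\big)+(3+j)e\quad
&\text{where }3+j<y<4+j\quad(0\leq j<J),\\[2pt]
\omega^*\gamma(u_J)&\text{where }y>3+J.
\end{array}
\]
The pieces agree on overlaps, by periodicity and property ii. The result
depends continuously on $\gamma$ and the $u_j$. If all the $\gamma(u_j)$
coincide, then by property iii it is the restriction of
$\omega^*\gamma(u_0)$.

\emph{Step 3: the deformation.} Choose a diffeomorphism $g$ of $\R$ that is
the identity on $(-\infty,0]$ and has $g(1)=3+J$. Put
$r(b,y)=(\tanh b,g(y))$, with $\tanh$ applied to each coordinate. The map $r$
has image $I^k\times\R$, and the straight line from $r$ to the identity
consists of admissible maps. For $s\in[0,1]$ define
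\begin{equation}\label{eq:deform}
\gamma_s(u)=r^*\gamma[u_0,\dots,u_J]\in\Psi,
\qquad\text{where}\quad u_j=(1-s)u+s\,\frac jJ.
\end{equation}
If $u=0$ then $u_0=0$, so $\gamma_s(0)$ agrees with $r^*\omega^*\gamma(0)$ over
$\{y<0\}$ and lies in $L$. If $u=1$ then $u_J=1$, so $\gamma_s(1)$ agrees with
$r^*\omega^*\gamma(1)$ over $\{y\geq1\}$ and lies in $Z$. Thus
$\gamma_s\in H$.

The path $\gamma_1$ is constant, because for $s=1$ the $u_j$ do not depend on
$u$. If $\gamma$ is constant, then so is every $\gamma_s$. Finally
$\gamma_0=(\omega\circ r)^*\gamma$, and $\omega\circ r$ is joined to the
identity through admissible maps. So $K$ deforms into $L\cap Z$ with constant
paths staying constant, and Remark \ref{rem:compress} applies.
\end{proof}

\subsection{Scanning}
\begin{corollary}\label{cor:fibre}
For $W\in L\cap Z$, let $M\in G$ be its slice at $y=-1$. The map
\[
\sigma\colon L\cap Z\longrightarrow\hofib(G\to\Psi),\qquad
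W\longmapsto\big(M,\ u\mapsto W-ue\big),
\]
is a weak equivalence.
\end{corollary}

\begin{proof}
The translations $W\mapsto W+ue$, for $u\in[0,\infty]$, deformation retract $L$
onto $G$. The translations $W\mapsto W-ue$ deformation retract $Z$ onto
$\emptyset$. Prolonging a path by the tracks of its two endpoints is therefore
a homotopy equivalence $H\to\hofib(G\to\Psi)$. On constant paths it is
$\sigma$ with a pause inserted at $u=0$, and hence is homotopic to $\sigma$.
Now apply Theorem \ref{thm:wind}.
\end{proof}

\begin{corollary}\label{cor:scan}
For $k\geq1$, the map
\[
\Psi_q(k,n)\longrightarrow\Omega^n\Psi_q(\R^{k+n}),\qquad
W\longmapsto\big(x\mapsto W-(0,x)\big),
\]
is a weak equivalence.
\end{corollary}

\begin{proof}
For $G=\{\emptyset\}$, Corollary \ref{cor:fibre} says that
$\Psi_q(k,n+1)\to\Omega\Psi_q(k+1,n)$ is a weak equivalence. Apply this to each
bounded coordinate in turn.
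\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:long}]
Take $k=1$, $q=d+1$, and $\ell+n$ bounded coordinates, and let
\[
G=\{\beta\times P\mid\beta\in\Psi_{d-p}(1,n)\}.
\]
Then $L\cap Z=\D_n$. The space $G$ is homeomorphic to $\Psi_{d-p}(1,n)$, since
a small normal field carrying $\beta\times P$ to $\beta'\times P$ comes from a
normal field on $\beta$.

For a based map $\kappa\colon S^\ell\to\Psi_p(\R^\ell)$, define
\[
F_n^\kappa\colon\Psi_{d-p}(\R^{1+n})\longrightarrow
\Omega^\ell\Psi_{d+1}(\R^{2+\ell+n}),\qquad
F_n^\kappa(\beta)(z)=\beta\times\R\times\kappa(z).
\]
These maps commute with the structure maps \eqref{eq:structure}. For
$\kappa(z)=P-z$ there is a strictly commutative square
\[
\xymatrix@C=5pc{
\Psi_{d-p}(1,n)\ar[r]^-{\beta\,\mapsto\,\beta\times\R\times P}\ar[d]_{\simeq}
&\Psi_{d+1}(2,\ell+n)\ar[d]^{\simeq}\\
\Omega^n\Psi_{d-p}(\R^{1+n})\ar[r]^-{\Omega^nF_n^\kappa}
&\Omega^n\Omega^\ell\Psi_{d+1}(\R^{2+\ell+n}),
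}
\]
whose vertical maps are those of Corollary \ref{cor:scan}. By Corollary
\ref{cor:fibre}, $\D_n$ maps by a weak equivalence to the homotopy fibre of
the top row, and hence to $\Omega^n\hofib(F_n^\kappa)$. This map commutes with
the passage to $n+1$, because translating $W\times\{0\}$ in the new coordinate
gives exactly \eqref{eq:structure}.

By Lemma \ref{lem:zoom}, $\kappa$ is homotopic to $c_P$. This gives homotopies
$F_n^\kappa\simeq F_n^{c_P}$ that commute with the structure maps. The
restriction of $F_n^{c_P}$ to the Thom spaces is $F_n$, and by the same lemma
the inclusions of the Thom spaces are weak equivalences. Therefore
\[
\hofib(F_n^\kappa)\simeq\hofib(F_n^{c_P})\simeq\hofib(F_n),
\]
compatibly with the structure maps.
\end{proof}

\section{The Classifying Space of $\Cob^P_{d+1}$}\label{sec:class}

We use the following fact \cite[Theorem 2.2]{ERW}: a map of semi-simplicial
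spaces that is a weak equivalence in each degree induces a weak equivalence of
the realizations $\|\cdot\|$.

\subsection{Regular Values}
The identities of $\Cob^P_{d+1,n}$ are freely adjoined, so its classifying
space is $\|N_\bullet\|$. Let $X_j\subset\D_n\times\R^{j+1}$ be the space of
pairs $(W,a)$ in which $a_0<\dots<a_j$ are regular values of
$t\colon W\to\R$. Let $X_j^\perp\subset X_j$ be the subspace where $W$ is a
product in the $t$-direction near each $a_i$. Forgetting levels makes these
into semi-simplicial spaces. Cutting $W\cap\{y\geq-1\}$ at the levels $a_i$
and discarding the two ends gives a semi-simplicial map
$X^\perp_\bullet\to N_\bullet$. We obtain maps, natural in $n$,
\begin{equation}\label{eq:zigzag}
B\Cob^P_{d+1,n}=\|N_\bullet\|\longleftarrow\|X^\perp_\bullet\|
\longrightarrow\|X_\bullet\|\longrightarrow\D_n.
\end{equation}

\begin{proposition}\label{prop:cut}
The first two maps of \eqref{eq:zigzag} are weak equivalences.
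\end{proposition}

\begin{proof}
Identify $N_j$ with $C_j\subset X_j^\perp$ by Lemma \ref{lem:nerve}. For
$(W,a)\in X_j$ and $s\in[0,1]$, put
\[
\phi_s(t)=(1-s)t+s\Big(a_0+\sum_{i=1}^j(a_i-a_{i-1})\,
\theta\Big(\frac{t-a_{i-1}}{a_i-a_{i-1}}\Big)\Big).
\]
This function is nondecreasing and fixes each $a_i$. It is a diffeomorphism
for $s<1$, and the critical values of $\phi_1$ are the $a_i$. So it is always
transverse to $t\colon W\to\R$, and $(W,a)\mapsto(\phi_s^*W,a)$ is a homotopy
of $X_j$. The homotopy preserves $X_j^\perp$ and $C_j$. It ends in $C_j$,
since $\phi_1$ is locally constant near each $a_i$ and outside $[a_0,a_j]$.
Hence both inclusions $C_j\subset X_j^\perp\subset X_j$ are homotopy
equivalences. The cutting map is a retraction $X_j^\perp\to C_j$, so it is one
too.
\end{proof}

\begin{proposition}\label{prop:forget}
The last map of \eqref{eq:zigzag} is a weak equivalence.
\end{proposition}

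\begin{proof}
Write a point of $\|X_\bullet\|$ as a manifold $W$ with a formal convex
combination $\sum\tau_i[a_i]$ of regular values. Let
$X^-_\bullet\subset X_\bullet$ be the part where all levels are negative.
Translating $W$ and its levels by $-s\max\{0,a_j+1\}$ in the $t$-direction
shows that this inclusion is a homotopy equivalence in each degree. So it
realizes to a weak equivalence.

Let $f\colon D^m\to\D_n$ be given, with a lift $\tilde f$ of $f|S^{m-1}$ to
$\|X_\bullet\|$. We must extend the lift, after a homotopy of these data. By
the previous paragraph we may assume that $\tilde f$ factors through
$\|X^-_\bullet\|$. Put $K=f(D^m)$.

Every $W\in\D_n$ has a positive regular value, by Sard's theorem. Regularity
of a value $c$ is an open condition on $W$, as it can be tested on the compact
set $W\cap\{t=c,\ y\geq-1\}$. So there are numbers $0<c_0<\dots<c_h$ and a
partition of unity $\lambda_0,\dots,\lambda_h$ on $K$ such that $c_i$ is
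regular for every $W$ in the support of $\lambda_i$. Then
$W\mapsto(W,\sum\lambda_i(W)[c_i])$ is a section over $K$. Negative levels
precede all the $c_i$, so the formula
\[
\Big(W,\ (1-s)\sum\tau_i[a_i]+s\sum\lambda_i(W)[c_i]\Big)
\]
is a continuous fibrewise homotopy, in $\|X_\bullet\|$, of the part of
$\|X^-_\bullet\|$ over the closed set $K$. It carries $\tilde f$ to the
composite of $f|S^{m-1}$ with the section, and this extends over $D^m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Propositions \ref{prop:cut} and \ref{prop:forget} and Theorem \ref{thm:long}
give weak equivalences
\begin{equation}\label{eq:unstable}
B\Cob^P_{d+1,n}\simeq\D_n\simeq\Omega^n\hofib(F_n),
\end{equation}
compatible with increasing $n$. The spaces of objects and morphisms of
$\Cob^P_{d+1}$ are sequential colimits of Hausdorff spaces along closed
inclusions. So a compact family of strings of morphisms lies in a finite
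stage, and the nerve is, in each degree, weakly equivalent to the homotopy
colimit of the finite stages. Realization commutes with homotopy colimits.
Using \eqref{eq:target}, we conclude that
\[
B\Cob^P_{d+1}\simeq\hocolim_nB\Cob^P_{d+1,n}
\simeq\hocolim_n\Omega^n\hofib(F_n)\simeq\Omega^{\infty-1}\MT_P(d+1).
\qedhere
\]
\end{proof}

\subsection{The Bockstein Functor}\label{sec:bock}
Lemma \ref{lem:nerve} and Propositions \ref{prop:cut} and \ref{prop:forget}
hold, with the same proofs, when the coordinates $y,z$ and the singular face
are absent. They then give $B\Cob_q\simeq\hocolim_n\Psi_q(1,n)$. Together with
Corollary \ref{cor:scan} and Lemma \ref{lem:zoom}, this proves
\eqref{eq:GMTW}.

\begin{proof}[Proof of Theorem \ref{thm:fibre}]
A regular value of $t$ on $W\in\D_n$ is also regular on $\beta$, and $\beta$
is a product near any level where $W$ is. So the zig-zags \eqref{eq:zigzag}
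identify the sequence of classifying spaces with the homotopy colimit of
\[
\Psi_{d+1}(1,1+\ell+n)\longrightarrow\D_n\longrightarrow\Psi_{d-p}(1,n).
\]
Take $G$ and $\Psi$ as in the proof of Theorem \ref{thm:long}. Corollary
\ref{cor:fibre}, applied to $\{\emptyset\}$ and to $G$, maps this sequence by
weak equivalences to the fibre sequence
$\Omega\Psi\to\hofib(G\to\Psi)\to G$. Sequential homotopy colimits preserve
homotopy fibre sequences.
\end{proof}

\section{Proof of Lemma \ref{lem:splice}}\label{sec:splice}

For $A\in\Psi$ and $i=1,2$, let $A_i$ be the set of points of $A$ at distance
less than $i$ from the cube $[-1,1]^{k+1+n}$. There is an
$\varepsilon\in(0,\frac1{12})$ such that, for every $A\in\mathcal K$, the map
$(w,\nu)\mapsto w+\nu$ embeds the normal vectors of length less than
$2\varepsilon$ over $A_2$. Indeed, such an $\varepsilon$ exists locally on the
compact set $\mathcal K$. Let $T_A$ be the open tube of radius $\varepsilon$
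over $A_1$.

Let $\mathcal N$ be the set of pairs $(A,A')$ such that $A'\cap Q\subset T_A$
and $A'\cap T_A$ is the graph of a smooth normal field $\nu$ on $A_1$. If $A$
and $A'$ are both close to the same element of $\mathcal K$, then $A'\cap Q$
lies in $T_A$, and each fibre of $T_A$ meets $A'$ exactly once and
transversally. Hence $\mathcal N$ is a neighbourhood of the diagonal. The field
$\nu$ is unique, and by the implicit function theorem it depends continuously
on $(A,A')$. Put
\[
A\#A'=Q\cap\{\,w+\theta(y(w))\,\nu(w)\mid w\in A_1\,\}.
\]
This is an open part of a section of the tube, so it is a smooth submanifold.
Each of its points lies on a segment from $A$ to $A'$, and $I^n$ is convex;
this proves i. It follows that only points $w$ within $\varepsilon$ of the cube
contribute. These form a compact subset of $A_1$, so $A\#A'$ is closed in $Q$
and depends continuously on $(A,A')$.

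Since $|\nu|<\frac1{12}$, a point of $A\#A'$ with $y<\frac14$ comes from a point
$w$ with $\theta(y(w))=0$, and one with $y>\frac34$ comes from a point with
$\theta(y(w))=1$. Conversely, $A\cap Q\subset A_1$, and every point of
$A'\cap Q$ has the form $w+\nu(w)$, with $y(w)>\frac23$ if the point has
$y>\frac34$. This proves ii. If $A=A'$ then $\nu=0$, which proves iii. \qed

\end{document}
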